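\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of positive mass with arbitrary ends]{A Short Proof of the Positive Mass Theorem with Arbitrary Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the positive mass theorem with arbitrary ends of Lesourd, Unger, and Yau, including its quantitative form for incomplete manifolds, directly from the classical positive mass theorem. One compact $\mu$-bubble cuts off the other ends. By the coarea formula, the part that remains has nonnegative conformal energy, so its double can be given nonnegative scalar curvature with an arbitrarily small increase in mass. The proof uses no stability inequality, density theorem, or compactification.
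\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our starting point is the classical positive mass theorem, in which every end of the manifold is asymptotically flat.

\begin{thm}[Schoen--Yau \cite{SY79,SY81,Schoen}; see also \cite{Lee}]\label{pmt}
Let $(X^n,g)$, $3\le n\le 7$, be a complete manifold without boundary which is the union of a compact set and finitely many asymptotically flat ends. If $R_g\ge0$, then every end has nonnegative mass.
\end{thm}

In connection with their work on locally conformally flat manifolds \cite{SY88}, Schoen and Yau conjectured that the asymptotics need only be imposed on the end whose mass is measured. Lesourd, Unger, and Yau \cite{LUY} confirmed this for an asymptotically Schwarzschild end. We give a short proof, which applies to any asymptotically flat end in the sense of Definition \ref{AF}.

\begin{thm}\label{complete}
Let $(M^n,g)$, $3\le n\le 7$, be complete with $R_g\ge 0$. Then any asymptotically flat end of $M$ has nonnegative mass, whatever the other ends may be.
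\end{thm}

As in \cite{LUY}, this follows from a quantitative statement, in which nothing is required of the metric beyond a definite distance from the end.

\begin{thm}\label{shielding}
Let $(M^n,g)$, $3\le n\le 7$, be a possibly incomplete manifold with an asymptotically flat end of mass $m$. Let $U_1,U_2$ be neighborhoods of infinity in this end with $\overline{U_2}\subset U_1$, and set $\rho=\dist(U_2,\partial U_1)$. Let $D>0$ and $U_0=\{\dist(\cdot,U_1)<D\}$. Suppose that
\begin{enumerate}
\item there is no point of incompleteness in $U_0$,
\item $R_g\ge0$ on $U_0$, and
\item $R_g>\dfrac{4}{D\rho}$ on $\overline{U_1}\setminus U_2$.
\end{enumerate}
Then $m\ge0$.
\end{thm}

In \cite{LUY} the lower bound in (3) is the larger number $\frac{32}{D}(\frac 8D+\frac1\rho)$, so Theorem \ref{shielding} contains the theorem proved there. The constant $4/(D\rho)$ is due to Lee, Lesourd, and Unger \cite{LLU}. They also treat Sobolev asymptotics and the case of equality, which we do not discuss.

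Without a spin assumption, the earlier proofs take one of three routes. The original one \cite{LUY} constructs a noncompact $\mu$-bubble, determines its asymptotics, proves a strong stability inequality, and descends in dimension. Descent has recently been carried out in higher dimensions by Bi--Hao--He--Shi--Zhu \cite{BHHSZ} and Brendle--Wang \cite{BW}. Zhu \cite{Zhu} (see also \cite{CLSZ}) proves Theorem \ref{complete} by combining a density theorem, Lohkamp's compactification, and the theorem of Chodosh--Li \cite{CL} on complete metrics on $T^n\mathbin{\#}X$. Lee, Lesourd, and Unger \cite{LLU} derive Theorem \ref{shielding} from the spacetime positive mass theorem with boundary, which rests on the theory of marginally outer trapped surfaces. For spin manifolds, see \cite{BC,CZ}.

Here we discard the other ends and apply Theorem \ref{pmt} in the same dimension. As in \cite{LUY}, the hypotheses provide a weight $h\ge0$ which vanishes near infinity, becomes large inside $U_0$, and satisfies
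\begin{equation}\label{mu}
R_g+h^2-2|\nabla h|\ge0.
\end{equation}
We minimize Gromov's $\mu$-bubble functional \cite{Gromov}
\begin{equation}\label{A}
\mathcal A(\Omega)=\Per(\Omega)+\int_\Omega h
\end{equation}
among regions containing infinity. The minimizer has a compact boundary $\Sigma$ with mean curvature $-h$, which is the wrong sign for the positive mass theorem with boundary. However, comparing $\Omega$ with the sublevel sets of a function $\varphi\ge0$ gives the trace inequality
\begin{equation}\label{trace}
\int_\Sigma\varphi+\int_\Omega h\varphi\le\int_\Omega|\nabla\varphi|.
\end{equation}
For $\varphi=hu^2$, this shows that \eqref{mu} pays for the boundary term in the conformal energy of $u$. A doubling and one conformal change finish the proof.

\begin{rk}
The idea that the minimizing property of a $\mu$-bubble makes the conformal energy of the enclosed region positive is due to Wang and Zhu \cite[Section 3]{WZ}, who use it to construct metrics of uniformly positive scalar curvature. Chen \cite[Section 2]{Chen} adapted it to reduce obstructions to complete metrics with $R>0$ to closed manifolds by doubling. These are the works closest to ours. Both use a measurable calibrating vector field, obtained by duality, and its normal trace. Inequality \eqref{trace} is the integrated form of that calibration. What we add is the application to mass, which we have not found in the literature, and the observation that the usual coarea argument replaces the vector field. The smoothing of the double is a variant of those in \cite{Bray,Miao}, and the final conformal change goes back to \cite{SY79}.
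\end{rk}

Apart from Theorem \ref{pmt}, we use only linear elliptic theory and the standard existence and regularity theory for minimizers of \eqref{A}.

\medskip

\textbf{Definitions and conventions.} Manifolds are smooth and oriented, $M$ is connected and has no boundary, and $3\le n\le7$. The mean curvature $H$ of a boundary is the tangential divergence of the outward normal, so $H>0$ for a Euclidean ball. We set
\[a=\frac{4(n-1)}{n-2},\qquad \omega=|S^{n-1}|,\]
and write $f=O_2(r^{-\tau})$ if $|\partial^kf|=O(r^{-\tau-k})$ for $k=0,1,2$.

\begin{defn}\label{AF}
An end is \emph{asymptotically flat} if it has coordinates $x\in\mathbb R^n\setminus\text{ball}$ in which $g_{ij}-\delta_{ij}=O_2(r^{-\tau})$, where $r=|x|$ and $\tau>\frac{n-2}2$, and if $R_g$ is integrable on it. Its \emph{mass} is
\[m=\lim_{s\to\infty}\frac1{2(n-1)\omega}\int_{r=s}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r}.\]
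\end{defn}

An asymptotically Schwarzschild end, $g_{ij}=(1+\frac m2r^{2-n})^{\frac4{n-2}}\delta_{ij}+O_2(r^{1-n})$, has $R_g=O(r^{-n-1})$. It is therefore asymptotically flat, and its mass is $m$.

Following \cite[Section 3]{LUY}, a \emph{neighborhood of infinity} is an open set $U$ such that, for large $s$, $U$ contains $\{r>s\}$ and $\overline U\setminus\{r>s\}$ is compact. Hypothesis (1) of Theorem \ref{shielding} says that $\{\dist(\cdot,U_1)\le D'\}$ is metrically complete for each $D'<D$. By the Hopf--Rinow argument, these sets become compact when $U_2$ is removed.

\section{The obstacle problem for $\mu$-bubbles}

\begin{defn}\label{shield}
Let $(N,g)$ be a connected manifold with compact, possibly empty, boundary and an asymptotically flat end, such that $N\setminus\{r>s\}$ is compact for large $s$. A \emph{shield} on $N$ is a smooth compactly supported function $h:N\to[0,\infty)$ which satisfies \eqref{mu} on $N$ and $h>|H_{\partial N}|$ on $\partial N$.
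\end{defn}

\begin{prop}\label{bubble}
Let $h$ be a shield on $N$. There is a connected open set $\Omega$, containing $\{r>s\}$ for large $s$ and bounded by a smooth closed hypersurface $\Sigma$ in the interior of $N$, such that
\begin{enumerate}
\item $H_\Sigma=-h$, and
\item \eqref{trace} holds for every smooth $\varphi:\overline\Omega\to[0,\infty)$ vanishing outside $\spt h$.
\end{enumerate}
\end{prop}

\begin{proof}
The existence part is the usual barrier argument; compare \cite[Proposition 2.1]{ZhuWidth} and \cite[Proposition 12]{CL}. Let $\sigma=\dist(\cdot,\partial N)$. Choose $\delta$ small and $r_1$ large so that $\sigma$ is smooth with $\Delta\sigma<h$ on $\{\sigma\le\delta\}$, while $h=0$ and $\Div(\nabla r/|\nabla r|)>0$ on $\{r\ge r_1\}$. By BV compactness, $\mathcal A$ has a minimizer $\Omega$ among the sets of finite perimeter with
\begin{equation}\label{class}
\{r>r_1+1\}\subset\Omega\subset\{\sigma\ge\delta/2\}.
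\end{equation}

We move $\Omega$ off the obstacles. Let $(B,Y)$ be either $(\{\sigma<\delta\},\nabla\sigma)$ or $(\{r>r_1\},-\nabla r/|\nabla r|)$. Then $|Y|=1$, and $Y$ is the outward normal of $B$ along the hypersurface $S$ separating $B$ from the rest of $N$. Suppose $F$ has finite perimeter and $F\cap B$ is precompact in the interior of $N$. The divergence theorem on $F\cap B$ bounds the area of the trace of $F\cap B$ on $S$ by $\Per(F;B)+\int_{F\cap B}\Div Y$. Hence
\[\Per(F\setminus B)\le\Per(F)+\int_{F\cap B}\Div Y.\]
Apply this to $F=\Omega$ in the first case and to $F=N\setminus\Omega$ in the second. It shows that neither removing $\{\sigma<\delta\}$ from $\Omega$ nor adding $\{r>r_1\}$ increases $\mathcal A$. We may thus assume that $\{r>r_1\}\subset\Omega\subset\{\sigma\ge\delta\}$.

Now $\Omega$ minimizes $\mathcal A$ without constraint near each of its boundary points. Since $h$ is smooth and $n\le7$, such a set agrees almost everywhere with an open set whose boundary $\Sigma$ is a smooth embedded hypersurface \cite{Maggi,Morgan}. The first variation gives (1). Deleting a bounded component of $\Omega$ would decrease $\mathcal A$, so $\Omega$ is connected.

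For (2), let $t>0$. The set $\Omega_t=\Omega\cap\{\varphi<t\}$ satisfies \eqref{class}, and its boundary lies in $(\Sigma\cap\{\varphi\le t\})\cup(\Omega\cap\{\varphi=t\})$. Therefore $\mathcal A(\Omega)\le\mathcal A(\Omega_t)$ implies
\[\mathcal H^{n-1}(\Sigma\cap\{\varphi>t\})+\int_{\Omega\cap\{\varphi\ge t\}}h\le\mathcal H^{n-1}(\Omega\cap\{\varphi=t\}).\]
Integrating over $t\in(0,\infty)$ and using the coarea formula gives \eqref{trace}.
\end{proof}

\section{Construction of the shield}

Our weight is a version of those in \cite{LUY,LLU}, with the sign reversed.

\begin{prop}\label{weight}
Under the hypotheses of Theorem \ref{shielding}, some closed domain $N\subset M$ containing $\{r>s\}$ for large $s$ carries a shield.
\end{prop}

\begin{proof}
If $\partial U_1$ is empty, take $N=M$ and $h=0$. Otherwise let $d$ be the signed distance to $\partial U_1$, negative on $U_1$. It is $1$-Lipschitz, and $d\le-\rho$ on $U_2$. Let $\kappa>4/(D\rho)$ be the minimum of $R_g$ on the compact set $\overline{U_1}\setminus U_2$. For $\ve>0$ small and $\theta=1-\ve$, there is a smooth function $b:\mathbb R\to[0,\kappa]$ with
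\[\spt b\subset(\ve-\theta\rho,\,0),\qquad\int b>\frac4{\theta D}.\]
Let $\phi$ be the maximal solution of
\[2\phi'=\phi^2+b,\qquad\phi(t)=0\ \text{ for }t\le\ve-\theta\rho.\]
It is nondecreasing and blows up at a time $T<\theta D$. Indeed, if $\phi$ is still finite at $0$, then $\phi(0)\ge\frac12\int b>2/(\theta D)$, and for $t\ge0$ we have $\phi(t)=2/(T-t)$ with $T=2/\phi(0)$.

Smoothing $\theta d+\ve/2$, whose Lipschitz constant is less than $1$, gives \cite{GW} a smooth function $f$ with $|\nabla f|\le1$ and $|f-\theta d-\ve/2|<\ve/4$. By Sard's theorem, after adding a small constant we may assume that $T$ is a regular value of $f$ and that
\[\theta d<f<\theta d+\ve.\]
It follows that $\{f\le T\}\subset\{d\le T/\theta\}\subset U_0$, that $\{f\le T\}\setminus U_2$ is compact, and that $b(f)$ vanishes outside $U_1\setminus U_2$. On $\{f<T\}$ put $h=\phi(f)$. Then $h=0$ on $U_2$ and
\[2|\nabla h|\le2\phi'(f)=h^2+b(f)\le h^2+R_g.\]
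As $t\uparrow T$, the level sets $\{f=t\}$ are smooth and compact with uniformly bounded mean curvature, whereas $\phi(t)\to\infty$. So for $t$ close to $T$ we can take $N$ to be the component of $\{f\le t\}$ containing infinity.
\end{proof}

\section{Proof of the mass inequality in the presence of a shield}

\begin{prop}\label{main}
If $(N,g)$ carries a shield, then its mass $m$ is nonnegative.
\end{prop}

We will use two elementary facts about an asymptotically flat end. First, if $0<\mu<\tau$, then $w=r^{2-n}-r^{2-n-\mu}$ satisfies
\begin{equation}\label{w}
\Delta_gw=-\mu(n-2+\mu)r^{-n-\mu}+O(r^{-n-\tau})<0\quad\text{for large }r.
\end{equation}
Second, if $u>0$, $u-1=O_2(r^{2-n})$, and $\Delta_gu$ is integrable, then $\hat g=u^{\frac4{n-2}}g$ is asymptotically flat, with
\begin{equation}\label{conformal}
R_{\hat g}=u^{-\frac{n+2}{n-2}}(R_gu-a\Delta_gu),\qquad
\hat m=m-\frac{a}{2(n-1)\omega}\lim_{s\to\infty}\int_{r=s}\partial_\nu u,
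\end{equation}
where $\nu$ points toward infinity.

\subsection{The conformal energy of $\Omega$}

Let $h$ be the shield, and take $\Omega$ and $\Sigma$ from Proposition \ref{bubble}. Choose a compactly supported cutoff $\chi:N\to[0,1]$ equal to $1$ near $\Sigma\cup\spt h$, and put $V=\chi R_g$. By \eqref{mu} we have $R_g\ge0$ outside $\spt h$, so
\begin{equation}\label{V}
V\le R_g,\qquad V+h^2-2|\nabla h|\ge0.
\end{equation}
For smooth $u$ on $\overline\Omega$ which is constant near infinity, define
\[Q(u)=\int_\Omega\left(a|\nabla u|^2+Vu^2\right)+2\int_\Sigma H_\Sigma u^2.\]

\begin{lem}\label{energy}
For all such $u$, we have $\displaystyle Q(u)\ge\frac4{n-2}\int_\Omega|\nabla u|^2$.
\end{lem}

\begin{proof}
Since $H_\Sigma=-h$, inequality \eqref{trace} with $\varphi=hu^2$ gives
\[\int_\Sigma H_\Sigma u^2\ge\int_\Omega\left(h^2u^2-|\nabla h|u^2-2h|u||\nabla u|\right).\]
Using $4h|u||\nabla u|\le4|\nabla u|^2+h^2u^2$, we obtain
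\[Q(u)\ge\int_\Omega\left((a-4)|\nabla u|^2+(V+h^2-2|\nabla h|)u^2\right).\]
The claim follows from \eqref{V} and $a-4=\frac4{n-2}$.
\end{proof}

\subsection{Doubling along $\Sigma$}

Let $X$ be the double of $\overline\Omega$ along $\Sigma$ (two disjoint copies if $\Sigma$ is empty). It is the union of a compact set and two asymptotically flat ends of mass $m$. As on any such manifold, the Sobolev inequality
\begin{equation}\label{sobolev}
\|v\|_{L^{2n/(n-2)}(X)}\le C\|\nabla v\|_{L^2(X)}
\end{equation}
holds for $v\in C_c^\infty(X)$; see \cite{SY79,Lee}.

\begin{lem}\label{double}
There are constants $c,C>0$ with the following property. For each small $\ve>0$ there are a smooth metric $g_\ve$ on $X$, equal to $g$ far out on both ends, and a function $V_\ve\in C_c^\infty(X)$ with $V_\ve\le R_{g_\ve}$, such that
\begin{equation}\label{Qeps}
Q_\ve(u):=\int_X\left(a|\nabla u|^2+V_\ve u^2\right)\ge c\int_X|\nabla v|^2-C\sqrt\ve\,\alpha^2
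\end{equation}
whenever $u=\alpha+v$ with $\alpha\in\mathbb R$ and $v\in C_c^\infty(X)$. Here gradients and integrals refer to $g_\ve$.
\end{lem}

\begin{proof}
In a collar of $\Sigma$ on which $\chi=1$, write $g=ds^2+\gamma_s$ with $0\le s\le s_0$. Then $\tr_\gamma\partial_s\gamma=-2H_\Sigma$ at $s=0$, and the doubled metric is $ds^2+\gamma_{|s|}$ on $K=\Sigma\times[-s_0,s_0]$. Fix a smooth even convex function $\beta$ with $\beta(s)=|s|$ for $|s|\ge1$, and let $\beta_\ve(s)=\ve\beta(s/\ve)$. On $[-\ve,\ve]$ we have
\[0\le\beta_\ve\le\ve,\qquad|\beta_\ve'|\le1,\qquad0\le\beta_\ve''\le C/\ve,\qquad\int_{-\ve}^\ve\beta_\ve''=2.\]
On $\{|s|\le\ve\}$ set $g_\ve=ds^2+\gamma_{\beta_\ve(s)}$ and $V_\ve=R_{g_\ve}$. Elsewhere keep $g$ and $V$ on each copy of $\Omega$. Both $g_\ve$ and $V_\ve$ are smooth, $V_\ve\le R_{g_\ve}$, and $g_\ve$ differs from the doubled metric by $O(\ve)$.

A metric $ds^2+k_s$ has scalar curvature $R_k-\tr_kk''+\frac34|k'|_k^2-\frac14(\tr_kk')^2$. Consequently
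\[V_\ve=2H_\Sigma\,\beta_\ve''(s)+O(1)\quad\text{on }\{|s|\le\ve\},\]
uniformly in $\ve$. Write $\|u\|^2=\int_K(u^2+|\nabla u|^2)$. Integration along the $s$-lines gives
\[\int_\Sigma u(\cdot,s)^2\le C\|u\|^2,\qquad\int_\Sigma|u(\cdot,s)-u(\cdot,0)|^2\le C|s|\,\|u\|^2.\]
By the first bound, $\int_{|s|\le\ve}u^2\le C\ve\|u\|^2$. By both bounds and Cauchy--Schwarz,
\[\left|\int_{|s|\le\ve}V_\ve u^2-4\int_\Sigma H_\Sigma u^2\right|\le C\sqrt\ve\,\|u\|^2.\]
Thus, if $u_\pm$ are the restrictions of $u$ to the two copies of $\overline\Omega$,
\[Q_\ve(u)\ge Q(u_+)+Q(u_-)-C\sqrt\ve\,\|u\|^2.\]
By \eqref{sobolev}, $\|u\|^2\le C(\alpha^2+\int_X|\nabla v|^2)$. Lemma \ref{energy} now gives \eqref{Qeps} for small $\ve$.
\end{proof}

\subsection{The conformal change}

\begin{proof}[Proof of Proposition \ref{main}]
Fix a small $\ve$ and work on $(X,g_\ve)$. Let $\mathcal W$ be the completion of $C_c^\infty(X)$ in the norm $\|\nabla v\|_{L^2}$. By \eqref{sobolev}, inequality \eqref{Qeps} extends to $v\in\mathcal W$, and the case $\alpha=0$ shows that $Q_\ve$ is coercive on $\mathcal W$. Hence $v\mapsto Q_\ve(1+v)$ has a minimizer $v\in\mathcal W$. Replacing $v$ by $|1+v|-1$, we may assume $u=1+v\ge0$. The function $u$ is smooth and solves
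\[a\Delta u=V_\ve u.\]
It does not vanish identically on any component of $X$, because $v\in L^{2n/(n-2)}$. So $u>0$ by the strong maximum principle.

Far out on each end, $v$ is harmonic and lies in $L^{2n/(n-2)}$, so it tends to zero by the mean value inequality. The maximum principle and \eqref{w} give $|v|\le Cw$ there, and interior Schauder estimates give $v=O_2(r^{2-n})$.

By \eqref{conformal}, the complete metric $\hat g=u^{\frac4{n-2}}g_\ve$ has two asymptotically flat ends and scalar curvature $u^{-\frac4{n-2}}(R_{g_\ve}-V_\ve)\ge0$. Theorem \ref{pmt} says that its masses $\hat m_\pm$ are nonnegative. Integrating $a\Div(u\nabla u)=a|\nabla u|^2+V_\ve u^2$ over $X$ shows that the fluxes of $a\nabla u$ through the two ends add up to $Q_\ve(u)$, since $v\,\partial_\nu u=O(r^{3-2n})$. Therefore, by \eqref{conformal} and \eqref{Qeps},
\[0\le\hat m_++\hat m_-=2m-\frac{Q_\ve(u)}{2(n-1)\omega}\le2m+C\sqrt\ve,\]
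with $C$ independent of $\ve$. Letting $\ve\to0$ gives $m\ge0$.
\end{proof}

\section{Proofs of Theorems \ref{complete} and \ref{shielding}}

\begin{proof}[Proof of Theorem \ref{shielding}]
Apply Proposition \ref{main} to the domain given by Proposition \ref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
As in \cite{SY79,LUY}, we first make the scalar curvature positive near infinity. Choose $r_*$ so that $w$ is positive, decreasing in $r$, and strictly superharmonic on $\{r\ge r_*\}$. Let $\zeta$ be a smooth concave nondecreasing function on $[0,\infty)$ which is the identity near $0$ and is constant on $[w(r_*)/2,\infty)$. Define $\psi=\zeta(w)$ on $\{r\ge r_*\}$, and extend it by a constant to the rest of $M$. Then $\Delta\psi=\zeta'\Delta w+\zeta''|\nabla w|^2$ is nonpositive everywhere and negative for large $r$.

For $t>0$, the metric $g_t=(1+t\psi)^{\frac4{n-2}}g\ge g$ is complete. By \eqref{conformal}, it has mass $m+2t$, and its scalar curvature is nonnegative everywhere and positive for large $r$. Take $U_i=\{r>r_i\}$ with $r_1<r_2$ large. Then $R_{g_t}$ has a positive minimum on $\overline{U_1}\setminus U_2$, so the hypotheses of Theorem \ref{shielding} hold for $g_t$ once $D$ is large. Hence $m+2t\ge0$ for every $t>0$, and $m\ge0$.
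\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R. Bartnik and P. T. Chru\'sciel, \emph{Boundary value problems for Dirac-type equations}, J. Reine Angew. Math. 579 (2005).

\bibitem{BHHSZ} Y. Bi, T. Hao, S. He, Y. Shi, and J. Zhu, \emph{A proof for the Riemannian positive mass theorem up to dimension 19}, arXiv:2603.02769.

\bibitem{Bray} H. L. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. 59 (2001).

\bibitem{BW} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem{CZ} S. Cecchini and R. Zeidler, \emph{Positive mass theorems and distance estimates in the spin setting}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{CLSZ} J. Chen, P. Liu, Y. Shi, and J. Zhu, \emph{Incompressible hypersurface, positive scalar curvature and positive mass theorem}, arXiv:2112.14442.

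\bibitem{Chen} S. Chen, \emph{Uniformly positive scalar curvature on manifold interiors}, arXiv:2610.07608.

\bibitem{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024).

\bibitem{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem{Gromov} M. Gromov, \emph{Four lectures on scalar curvature}, in Perspectives in Scalar Curvature, Vol. 1, World Scientific, 2023.

\bibitem{Lee} D. A. Lee, \emph{Geometric Relativity}, Graduate Studies in Mathematics 201, Amer. Math. Soc., 2019.

\bibitem{LLU} D. A. Lee, M. Lesourd, and R. Unger, \emph{Density and positive mass theorems for incomplete manifolds}, Calc. Var. Partial Differential Equations 62 (2023), 194.

\bibitem{LUY} M. Lesourd, R. Unger, and S.-T. Yau, \emph{The positive mass theorem with arbitrary ends}, J. Differential Geom. 128 (2024), 257--293. References are to the March 2021 version, arXiv:2103.02744.

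\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge Univ. Press, 2012.

\bibitem{Miao} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. 6 (2002).

\bibitem{Morgan} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem{Schoen} R. Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. 1365, Springer, 1989.

\bibitem{SY79} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979), 45--76.

\bibitem{SY81} R. Schoen and S.-T. Yau, \emph{The energy and the linear momentum of space-times in general relativity}, Comm. Math. Phys. 79 (1981).

\bibitem{SY88} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. 92 (1988).

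\bibitem{WZ} Z. Wang and J. Zhu, \emph{Quadratic scalar curvature decay and uniform positivity in dimensions four through seven}, arXiv:2609.03676.

\bibitem{ZhuWidth} J. Zhu, \emph{Width estimate and doubly warped product}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{Zhu} J. Zhu, \emph{Positive mass theorem with arbitrary ends and its application}, Int. Math. Res. Not. (2023); arXiv:2204.05491.

\end{thebibliography}

\end{document}
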